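# An elementary approach to the cohomology of vector fields on the complex line with values in tensor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give new proofs of Kawazumi's exact sequence for the cohomology of vector fields on the complex line, of his computation of this cohomology with values in the functions on $\mathbb C^n$, and of his vanishing theorem for quadratic differentials. The last two are obtained by fixing the points $z_1,\dots,z_n$ one at a time, with no sheaves and no addition theorem.

## Introduction.

Vector fields on the line act on tensor fields on $\mathbb C^n$ by the diagonal Lie derivative. Kawazumi [Ka] studied the cohomology of this action by removing the origin from $\mathbb C^n$. Our aim is to reach his results by elementary means.

We use his notation. The Lie algebra of entire vector fields is $W_1$, and $L_k$ is the subalgebra of fields divisible by $z^{k+1}$. We put $e_k=z^{k+1}d/dz$. The modules are the following.

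1. $1_\nu$ is the one-dimensional $L_0$-module on which $\xi(z)d/dz$ acts by $\nu\xi'(0)$.
2. $T_\nu^\times$ is the space of holomorphic tensors $f(z)dz^\nu$ on $\mathbb C-\{0\}$, and $T^\lambda_\nu$ is the subspace where $z^\lambda f$ is entire. We put $T_\nu=T^0_\nu$, $Q=T_2$ and $Q^1=T_2^1$.
3. $F(\Omega)$ is the space of holomorphic functions on $\Omega$.

For these spaces tensor products are completed and cochains are continuous. The superscript "alg" denotes the polynomial versions. The space of $n$ distinct ordered points of $\mathbb C$ is $P_n$.

We prove the three results announced in the abstract of [Ka].

1. The fundamental exact sequence [Ka, (3.2)] (Theorem 2.1).
2. The algebra isomorphism [Ka, Corollary 3.7] (Theorem 3.1):
$$H^*(W_1;F(\mathbb C^n))\cong H^*(P_n)\otimes\mathbb C[v_2,\dots,v_n]\otimes{\textstyle\bigwedge}(\nabla_1,\dots,\nabla_n).$$
3. The vanishing of $H^q(W_1;\bigwedge^nQ)$ for $q<n$, with its two companions for $L_0$ [Ka, Theorems 4.7 and 4.9] (Theorem 4.4).

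The further comparison theorem on the torus [Ka, Theorem 3.4 and Corollary 3.5] is not treated here.

The proofs of (2) and (3) in [Ka] compute equivariant cohomology stalk by stalk, using the complex analytic addition theorem of [Ka1]. They also rely on Scheja's continuation theorem, a Künneth formula for nuclear spaces, the computations of [FF], and further results of [Ka1]. We use none of these. One estimate reduces (2) and (3) to polynomial fields. Then (2) is a dimension count for an ordinary differential operator, and (3) comes from the pigeonhole principle. Apart from textbook material, we quote only the theorems of Goncharova and Arnold stated in §3, and only for (2).

Several ideas come from earlier work. The Laplacian of §1 and the cycles of §3 go back to [GFF] and [Go]; see also [W]. The cocycles $\nabla_i,v_j$ are those of [Ka], and fields with prescribed zeros were studied in [FF] and [RF]. Lemma 4.1 is a weak substitute for the addition theorem. Its proof uses operators like the differentiators of [BF] and those of [FKK]. Lemma 4.2 is a variant of [Ka, Lemma 4.8], and (4.1) is an algebraic counterpart of [Ka, (4.5)].

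**Contents.**
§1. Preliminaries.
§2. The exact sequence.
§3. Functions in several variables.
§4. Quadratic differentials.

## 1. Preliminaries.

The *weight* of a vector or cochain is its $e_0$-eigenvalue. By Cartan's formula, the action of $e_0$ on cochains is null-homotopic. It is invertible on the natural complement of the weight zero cochains, which in the analytic case is the kernel of averaging over rotations. So the cohomology of $W_1$, $L_0$ and their polynomial versions is computed by cochains of weight zero.

Let $\Lambda$ be the exterior algebra on the duals $c_1,c_2,\dots$ of $e_1,e_2,\dots$, with orthonormal monomials. Let $\Lambda^q_N$ be spanned by the monomials of degree $q$ and index sum $N$. Write $\iota_s$ for the adjoint of multiplication by $c_s$. The differential of $L_1$ with trivial coefficients is
$$d_0=-\sum_s\sigma_s\iota_s,\qquad \sigma_s=\sum_{a<b,\ a+b=s}(b-a)c_ac_b .$$

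**Lemma 1.1.** *If $q\ge1$ and $N\ge6q^2$, then $d_0d_0^*+d_0^*d_0\ge N^2/2$ on $\Lambda^q_N$.*

*Proof.* From $[\iota_x,\sigma_s]=(s-2x)c_{s-x}$ for $x<s$, and $\|\sigma_s\|^2=\binom s3$, we get
$$d_0d_0^*+d_0^*d_0=\sum_s\binom s3c_s\iota_s+\sum_s\sigma_s\sigma_s^*-\sum_{x,y,u\ge1}(y-x)(u-x)\,c_{x+y}c_u\,\iota_y\iota_{x+u}.$$
The last two sums have the form $\sum K_{ab,a'b'}\,c_{a'}c_{b'}(c_ac_b)^*$, where $a<b$, $a'<b'$, $a+b=a'+b'$ and $K$ is symmetric. For $a'=a-x<a$ the coefficient is
$$(b-a)(b-a+2x)+(b-x)(a-2x)-(2a-b-x)(2a-b-2x)=3a'(b-a).$$
For $x=0$ the middle term, which would equal $ab$, is absent. Thus
$$K_{ab,a'b'}=3\min(a,a')\min(b-a,b'-a')-ab\,\delta_{aa'}.$$
The kernel $\min$ is positive semidefinite, and so is a product of two such kernels. Hence the Laplacian is at least the diagonal operator whose entry at $c_{s_1}\cdots c_{s_q}$ is
$$\sum_i\binom{s_i}3-\sum_{i<j}s_is_j\ \ge\ \frac16\sum_i s_i^3-\frac{N^2}2\ \ge\ \frac{N^3}{6q^2}-\frac{N^2}2.\qquad\square$$

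**Lemma 1.2.** *For $M=1_{\nu_0}\otimes\bigotimes_iT^{\lambda_i}_{\nu_i}$, restriction of weight zero cochains gives $H^*(L_0;M)\cong H^*(L_0^{\rm alg};M^{\rm alg})$. The same holds for $W_1$ and $M=\bigotimes_iT_{\nu_i}$.*

*Proof.* Restriction of cochains from $W_1$ to $L_0$ is onto, with kernel $C^{*-1}(L_0;1_1\otimes M)$. In weight zero, restriction from $L_0$ to $L_1$ is onto, and its kernel is a shifted copy of its image. By the five lemma it suffices to compare weight zero cochains of $L_1$.

Let $M_N$ be the finite-dimensional subspace of weight $N$, with orthonormal monomials. An algebraic weight zero cochain is an arbitrary sequence $\varphi_N\in\Lambda^q_N\otimes M_N$, $N\ge0$. By Cauchy's estimates it is analytic exactly when $\|\varphi_N\|$ grows at most exponentially. We have
$$(d\varphi)_N=d_0\varphi_N+\sum_{j<N}(c_{N-j}\otimes e_{N-j})\varphi_j ,$$
and $e_{N-j}:M_j\to M_N$ has norm at most $CN$, with $C$ depending only on $M$.

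We must show that if $d\varphi$ is analytic, then $\varphi$ is analytic up to an algebraic coboundary. This is clear for $q=0$. For $q\ge1$, subtract coboundaries of elements of $\Lambda_N^{q-1}\otimes M_N$ for $N=0,1,\dots$ in turn, so that $d_0^*\varphi_N=0$ for all $N$. For $N\ge6q^2$, Lemma 1.1 then gives
$$\|\varphi_N\|\le\frac{\sqrt2}N\|d_0\varphi_N\|\le\sqrt2\Big(\|(d\varphi)_N\|+C\sum_{j<N}\|\varphi_j\|\Big).$$
So $\|\varphi_N\|$ grows at most exponentially. $\square$

We now introduce the Lie algebras used in both inductions. Put
$$A_k=\mathbb C[z_1,\dots,z_k],\qquad p_k(z)=\prod_{i\le k}(z-z_i),\qquad \mathfrak g_k=p_k(z)A_k[z]\frac d{dz}.$$
We regard $\mathfrak g_k$ as a Lie algebra over $A_k$, so its cochains are $A_k$-multilinear. Note that $\mathfrak g_0=W_1^{\rm alg}$. For $k\geq1$, division by $z-z_k$ gives
$$A_k\otimes_{A_{k-1}}\mathfrak g_{k-1}=A_k\theta\oplus\mathfrak g_k,\qquad\theta=p_{k-1}(z)\frac d{dz}.$$
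The algebra $\mathfrak g_{k-1}$ acts on $A_k$ by $\xi(f)=\xi(z_k)\,\partial f/\partial z_k$. Let $M$ be a $\mathfrak g_{k-1}$-module which is also an $A_k$-module, with $\xi(fm)=\xi(f)m+f\,\xi m$. Extend the action and the cochains $A_k$-linearly to $A_k\theta\oplus\mathfrak g_k$.

**Lemma 1.3.** *There is an exact sequence*
$$\cdots\to H^{q-1}(\mathfrak g_k;M)\xrightarrow{\theta}H^{q-1}(\mathfrak g_k;M)\to H^q(\mathfrak g_{k-1};M)\to H^q(\mathfrak g_k;M)\xrightarrow{\theta}\cdots,$$
*in which $\theta(fh)=\theta(f)h+f\,\theta h$ for $f\in A_k$. The class of a cocycle $\varphi$ vanishing on $\mathfrak g_k$ is the image of the class of $\varphi(\theta,\cdot)|_{\mathfrak g_k}$.*

*Proof.* The usual formula for $d$ remains valid for the extended cochains if we use the bracket
$$[f\xi,g\eta]=fg[\xi,\eta]+f\xi(g)\eta-g\eta(f)\xi .$$
The kernel of the action on $A_k$ is $\mathfrak g_k$. So $\mathfrak g_k$ is an ideal, and the bracket restricts to its usual one. Restriction of cochains to $\mathfrak g_k$ is onto, and contraction with $\theta$ identifies its kernel with $C^{*-1}(\mathfrak g_k;M)$. By Cartan's formula, the connecting map is the Lie derivative along $\theta$. $\square$

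## 2. The exact sequence.

Let $\mathcal F$ be the sheaf of $L_0$-modules on $\mathbb C^n$ whose sections are
$$1_{\nu_0}\otimes f\prod_i z_i^{-\lambda_i}dz_i^{\nu_i},\qquad f\text{ holomorphic}.$$
Put $M=\mathcal F(\mathbb C^n)=1_{\nu_0}\otimes\bigotimes_iT_{\nu_i}^{\lambda_i}$ and $V=1_{\nu_0}\otimes\bigotimes_i(T^\times_{\nu_i}/T_{\nu_i}^{\lambda_i})$. The equivariant cohomology $H^*_{L_0}(\,\cdot\,;\mathcal F)$ is the hypercohomology of the complex of sheaves $U\mapsto C^*(L_0;\mathcal F(U))$.

**Theorem 2.1.** *There is an exact sequence*
$$\cdots\to H^{q-n}(L_0;V)\to H^q(L_0;M)\to H^q_{L_0}(\mathbb C^n-\{0\};\mathcal F)\to H^{q-n+1}(L_0;V)\to\cdots.$$

*Proof.* For $I\subset\{1,\dots,n\}$ let $U_I=\{z_i\ne0\text{ for }i\in I\}$. Let $K^j=\bigoplus_{|I|=j}\mathcal F(U_I)$ be the augmented Čech complex, so that $K^0=M$. Laurent expansion gives a topological decomposition $\mathcal F(U_I)=\bigoplus_{J\subset I}E_J$. Here $E_J$ consists of the series $f$ whose monomials have negative exponents exactly at the indices in $J$.

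The $J$-part of $K$ is $E_J$ tensored with the complex of the cube $\{I:I\supset J\}$. It is contractible unless $J=\{1,\dots,n\}$. So the $L_0$-map $K\to V[-n]$ is a homotopy equivalence of complexes of topological vector spaces. It remains one after applying $C^p(L_0;\cdot)$. Hence $0\to K^{\ge1}\to K\to M\to0$ yields the stated sequence, with Čech hypercohomology as the third term.

It remains to see that the sheaves $C^p(L_0;\mathcal F)$ are acyclic on each Stein open set $U$. Each is a direct summand of $U\mapsto\operatorname{Hom}(F(\mathbb C^p),F(U))$. The transform $\varphi\mapsto\sum_\alpha\varphi(w^\alpha)u^\alpha$ identifies the latter sheaf with the restriction of $\mathcal O_{\mathbb C^{n+p}}$ to $\mathbb C^n\times\{0\}$.

Let $\rho$ be a continuous plurisubharmonic exhaustion of $U$. The sets $\{(z,u):|u|<e^{-\chi(\rho(z))}\}$, with $\chi$ convex and increasing, form a basis of Stein neighbourhoods of $U\times\{0\}$. Apply Cartan's Theorem B to them and pass to the direct limit. $\square$

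## 3. Functions in several variables.

Consider the following cochains of $W_1$ with values in $F(\mathbb C^n)$:
$$\nabla_i(\xi)=\xi'(z_i),\qquad v_j(\xi,\eta)=\int_{z_{j-1}}^{z_j}(\xi'\eta''-\xi''\eta')\,dz,\qquad\omega_{ij}(\xi)=\frac{\xi(z_j)-\xi(z_i)}{z_j-z_i}.$$
They are cocycles of weight zero. Indeed, $\xi\mapsto\xi'$ is a cocycle, the integrand of $v_j$ is its product with its de Rham differential, and integration is equivariant. The cochain $\omega_{ij}$ is the closed form $d\log(z_j-z_i)$ evaluated on the diagonal vector field. We quote two classical results.

**Arnold's theorem** [A]. *The algebra of forms generated by the $d\log(z_j-z_i)$ maps isomorphically onto $H^*(P_n)$. It has as a basis the products $\beta_1\cdots\beta_n$, where each $\beta_j$ is $1$ or $d\log(z_j-z_i)$ with $i<j$.*

**Goncharova's theorem** [Go], [W]. *For $k\ge1$, $\ \sum_q\dim H_q(L_k^{\rm alg})\,t^q=(1+t)/(1-t)^k$.*

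The last formula also holds for $k=0$, by weights. By Arnold's theorem, our cocycles define a homomorphism of algebras as follows.

**Theorem 3.1.** *For $n\geq 1$ the map*
$$H^*(P_n)\otimes\mathbb C[v_2,\dots,v_n]\otimes{\textstyle\bigwedge}(\nabla_1,\dots,\nabla_n)\to H^*(W_1;F(\mathbb C^n))$$
*is an isomorphism. The same holds for $H^*(W_1^{\rm alg};A_n)$.*

We need a standard form of Nakayama's lemma.

**Lemma 3.2.** *Let $C$ be a complex of graded free $A_k$-modules, each with degrees bounded below, and let $\bar C=C/(z_1,\dots,z_k)C$. Then $C$ is homotopy equivalent to a complex with terms $A_k\otimes H_q(\bar C)$.*

*Proof.* Choose graded splittings $\bar C_q=H_q\oplus Y_q\oplus dY_{q+1}$, with $d$ injective on $Y_q$ and zero on $H_q$. Lift homogeneous bases of the $H_q$ and $Y_q$. These lifts, together with the boundaries of the lifts from the $Y_q$, form a basis of $C$ by the graded Nakayama lemma. Divide by the contractible subcomplex spanned by the lifts from the $Y_q$ and their boundaries. $\square$

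*Proof of Theorem 3.1.* Give $z$ and the $z_i$ degree $1$, and $d/dz$ degree $-1$. In this proof cochains are finite sums of homogeneous ones. This does not change the cohomology of $\mathfrak g_0$, and Lemma 1.3 still holds.

Let $\Gamma_k$ be the set of products $\mu\,\beta_{k+1}\cdots\beta_n$, where $\mu$ is a monomial in the $\nabla_i$ and $v_j$, and each $\beta_j$ is $1$ or $\omega_{ij}$ with $i<j$. Let $\Gamma_k^q$ consist of the $q$-cochains among them. We prove by descending induction on $k$:

$(*_k)$ *For every $q$, the $A_k$-module $H^q(\mathfrak g_k;A_n)$ is graded free of rank $|\Gamma_k^q|$, and $\Gamma_k^q$ is linearly independent in it.*

By Lemma 1.2, $(*_0)$ is the theorem.

*Independence for $k=n$.* A nontrivial relation stays nontrivial at some real point $a_1<\dots<a_n$. So it suffices to treat the complex Lie algebra $p\,\mathbb C[z]d/dz$, where $p=\prod(z-a_i)$. Its $q$-chains are the alternating polynomials $G(w_1,\dots,w_q)$ divisible by $\prod p(w_i)$. The boundary of $G$ is expressed through $(\partial_1-\partial_2)G|_{w_1=w_2}$. Hence
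$$G=f\cdot\prod_ip(w_i)\prod_{i<j}(w_i-w_j)^3$$
is a cycle for every symmetric polynomial $f$.

Evaluate $\nabla_{i_1}\cdots\nabla_{i_r}v_{j_1}\cdots v_{j_s}$ on $G$. The derivative in each $\nabla$ must fall on a factor $p$, and the three derivatives in each $v$ must fall on a cube. The value is therefore a nonzero constant times
$$\int f(a_{i_1},\dots,a_{i_r},t_1,t_1,\dots,t_s,t_s)\prod_\alpha p(t_\alpha)^2\prod_{\alpha,\gamma}(t_\alpha-a_{i_\gamma})^6\prod_{\alpha<\alpha'}(t_\alpha-t_{\alpha'})^{12}\,dt,$$
taken over $a_{j_\alpha-1}<t_\alpha<a_{j_\alpha}$. Thus each monomial integrates $f$ against a nonzero measure on $[a_1,a_n]^q/\mathfrak S_q$. Distinct monomials give measures carried by disjoint sets. By the Stone–Weierstrass theorem these functionals are independent.

*Freeness for $k=n$.* The algebra $\mathfrak g_n$ acts trivially on $A_n$, and its reduction at the origin is $L_{n-1}^{\rm alg}$. Apply Lemma 3.2 to its chain complex and dualize. By Goncharova's theorem, $H^*(\mathfrak g_n;A_n)$ is computed by free modules whose ranks have generating function
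$$\frac{1+t}{(1-t)^{n-1}}=\frac{(1+t)^n}{(1-t^2)^{n-1}}=\sum_q|\Gamma_n^q|\,t^q.$$
The independence just proved forces the differential to vanish. This gives $(*_n)$.

*From $k$ to $k-1$.* Let $H=H^q(\mathfrak g_k;A_n)$, of rank $r$. The map $\theta:H\to H$ is $A_{k-1}$-linear of degree $k-2$. Its reduction modulo $z_1,\dots,z_{k-1}$ is an operator
$$\bar\theta=z_k^{k-1}\frac d{dz_k}+(\text{a matrix of polynomials})\qquad\text{on }\mathbb C[z_k]^r.$$
By uniqueness for linear differential equations, $\alpha=\dim\ker\bar\theta\le r$. The graded pieces of this module have dimension $r$ in all large degrees, so $\bar\theta$ is bijective in large degrees. Counting dimensions in the remaining degrees gives $\dim\operatorname{coker}\bar\theta=\alpha+(k-2)r$.

By Lemma 3.2, $\theta:H\to H$ is homotopy equivalent to a map $A_{k-1}^{\alpha}\to A_{k-1}^{\alpha+(k-2)r}$. But $\ker\theta$ contains the $r$ independent classes $\Gamma_k^q$, since these come from $\mathfrak g_{k-1}$. So $\alpha=r$ and the map is zero. Thus $\ker\theta$ and $\operatorname{coker}\theta$ are graded free of ranks $r$ and $(k-1)r$. By Lemma 1.3, $H^q(\mathfrak g_{k-1};A_n)$ is graded free of rank
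$$|\Gamma_k^q|+(k-1)|\Gamma_k^{q-1}|=|\Gamma_{k-1}^q|.$$

Finally, consider a relation in this module, with coefficients in $A_{k-1}$:
$$\sum_{m\in\Gamma_k^q}f_m\,m+\sum_{m\in\Gamma_k^{q-1}}\sum_{i<k}g_{i,m}\,\omega_{ik}m=0.$$
The $\omega_{ik}$ vanish on $\mathfrak g_k$, so restriction gives $f_m=0$. Since $\omega_{ik}(\theta)=p_{k-1}(z_k)/(z_k-z_i)$, Lemma 1.3 provides $h\in H^{q-1}(\mathfrak g_k;A_n)$ with
$$\theta h=\sum_{m,i} g_{i,m}\frac{p_{k-1}(z_k)}{z_k-z_i}\,m .$$
Write $h=\sum h_m m$ with rational functions $h_m$. As $\theta m=0$, we get $\partial h_m/\partial z_k=\sum_ig_{i,m}/(z_k-z_i)$. A derivative has no residues, so all $g_{i,m}$ vanish. This proves $(*_{k-1})$. $\square$

**Remark 3.3.** Together with the description of $H^*(W_1;F(P_n))$ in [Ka1, §9], Theorem 3.1 recovers [Ka, Theorem 3.6], which says that restriction from $\mathbb C^n$ to $P_n$ is an isomorphism in cohomology.

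## 4. Quadratic differentials.

Until Theorem 4.4 all objects are algebraic, and we omit the superscript "alg". Put $\delta_l=\prod_{i<j\le l}(z_i-z_j)$ and $B_l=A_l[1/\delta_l]$.

Call an $L_0$-module *admissible* if it is a union of finite-dimensional submodules, each killed by some $L_m$. Given admissible modules $N_1,\dots,N_l$, put $N=N_1\otimes\dots\otimes N_l$. The algebra $\mathfrak g_l$ acts on $A_l\otimes N$, acting on the $i$-th factor through Taylor expansion in $z-z_i$. Let $s$ be the number of indices $i$ with $N_i^{L_0}=0$.

**Lemma 4.1.** *If the $N_i$ are finite-dimensional, then $H^q(\mathfrak g_l;A_l\otimes N)[1/\delta_l]=0$ for $q<s$.*

*Proof.* Choose $m\geq1$ such that $L_m$ kills every $N_i$. The ideal $\mathfrak h=p_l^{m+1}A_l[z]d/dz$ acts trivially on $A_l\otimes N$. By the Chinese remainder theorem,
$$B_l\otimes_{A_l}(\mathfrak g_l/\mathfrak h)=B_l\otimes(\mathfrak s_1\oplus\dots\oplus\mathfrak s_l),\qquad\mathfrak s_i\cong L_0/L_m .$$
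After inverting $\delta_l$, the Hochschild–Serre spectral sequence has
$$E_2^{a,b}=H^a\Big(\bigoplus_i\mathfrak s_i;\,H\otimes N\Big),\qquad H=H^b(\mathfrak h;A_l)[1/\delta_l].$$
We claim:

$(\dagger_b)$ *Any product of $b+1$ elements taken from distinct summands $\mathfrak s_i$ kills $H$.*

Regard $u\in\mathfrak g_l^{\otimes(b+1)}$ as a polynomial in $w_0,\dots,w_b$, and let $\xi_0\otimes\dots\otimes\xi_b$ act on modules as $\xi_0\cdots\xi_b$. On $\mathfrak h^{\otimes b}$, viewed as a space of polynomials in $y_1,\dots,y_b$, a field $\xi$ acts by $\sum_i(\xi(y_i)\partial_i-\xi'(y_i))$. So $u$ acts by a differential operator. Its coefficients are combinations of derivatives of $u$ of order at most $b+1$, evaluated at points $(y_{i_0},\dots,y_{i_b})$. Two of these $b+1$ coordinates must coincide. Hence $u$ acts as zero whenever it is divisible by
$$D=\prod_{j<j'}(w_j-w_{j'})^{b+2}.$$
This condition survives reversing the order of the factors. So such $u$ also kill the $b$-cochains of $\mathfrak h$, and hence $H$.

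The action of $u$ on $H$ depends only on its image modulo $\mathfrak h$ in each factor. On the summand $B_l\otimes\mathfrak s_{i_0}\otimes\dots\otimes\mathfrak s_{i_b}$ with distinct indices, each $w_j-w_{j'}$ is a unit plus a nilpotent. So every element of that summand is the image of a multiple of $D$. This proves $(\dagger_b)$.

It remains to deduce from $(\dagger_b)$ alone that $H^a(\bigoplus\mathfrak s_i;H\otimes N)=0$ for $a<s-b$. By Hochschild–Serre we may keep only the $s$ summands with $N_i^{L_0}=0$, absorbing the other $N_i$ into $H$. We use induction on $s$. The cases $s=0$ and $b=-1$ (where $H=0$) are trivial.

On the submodule $H^{\mathfrak s_1}$ the algebra $\mathfrak s_1$ acts trivially. Since $H^0(\mathfrak s_1;N_1)=0$, the Künneth formula and induction give vanishing below degree $1+(s-1-b)$. The quotient $H/H^{\mathfrak s_1}$ satisfies $(\dagger_{b-1})$ for the other summands. Induction and Hochschild–Serre give vanishing below degree $(s-1)-(b-1)$. Both bounds equal $s-b$. $\square$

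Put $Q^\lambda=z^{-\lambda}\mathbb C[z]dz^2$, and let $V^\lambda=\mathbb C[z^{\pm1}]dz^2/Q^\lambda$ be the admissible module of polar parts. Write $V=V^0$.

**Lemma 4.2.** *For every $j\ge0$, the module $1_2\otimes S^jV$ has no nonzero $L_0$-invariants.*

*Proof.* The space $V$ has the basis $x_i=z^{-1-i}dz^2$, $i\geq0$, where $x_i$ has weight $1-i$. A nonzero invariant would be a polynomial $f$ in the $x_i$, of weight $-2$, killed by $L_1$. Such an $f$ involves some $x_m$ with $m\ge1$; take the largest. Since $e_mx_i=0$ for $i<m$ and $e_mx_m=(m+1)x_0$, we get $e_mf=(m+1)x_0\,\partial f/\partial x_m\ne0$. $\square$

Let $E_l=B_l[z,1/p_l]\,dz^2$. Exterior powers of $E_l$ are taken over $B_l$, so their elements are alternating rational functions.

A cochain of $\mathfrak g_l$ with values in $N\otimes\bigwedge^nE_l$ has *bounded poles* if its values have a common denominator and involve only a finite-dimensional subspace of $N$. We write $H^*_{\rm bd}$ for the cohomology of these cochains. It is the direct limit of the cohomology of the submodules obtained by bounding the denominator and taking finite-dimensional submodules of the $N_i$. In particular, Lemma 1.3 applies to it.

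**Proposition 4.3.** *For all $l,n\geq0$ and all admissible $N_i$, we have $H^q_{\rm bd}(\mathfrak g_l;N\otimes\bigwedge^nE_l)=0$ for $q<n+s$.*

*Proof.* We use induction on $n$. The case $n=0$ is the direct limit of Lemma 4.1.

For $n\ge1$, the module $\bigwedge^nE_l$ is a direct summand of $E_l\otimes_{B_l}\bigwedge^{n-1}E_l$. Call the variable in the first factor $z_{l+1}$. That factor becomes $B_{l+1}dz_{l+1}^2$, on which $\mathfrak g_{l+1}$ acts through $1_2$ placed at $z_{l+1}$. By Lemma 1.3, it suffices to prove vanishing below degree $n+s$ for the $\mathfrak g_{l+1}$-module
$$N\otimes1_2\otimes{\textstyle\bigwedge}^{n-1}E',\qquad E'=B_{l+1}[z,1/p_l]\,dz^2.$$

Taking polar parts at $z_{l+1}$ gives an exact sequence of $\mathfrak g_{l+1}$-modules
$$0\to E'\to E_{l+1}\to B_{l+1}\otimes V\to0.$$
For each $m$ it has the Koszul resolution
$$0\to{\textstyle\bigwedge}^mE'\to{\textstyle\bigwedge}^mE_{l+1}\to V\otimes{\textstyle\bigwedge}^{m-1}E_{l+1}\to\dots\to S^mV\otimes B_{l+1}\to0.\tag{4.1}$$
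Partial fractions split the first sequence $B_{l+1}$-linearly, and the splitting preserves boundedness of poles. So does the resulting contraction of (4.1). Thus (4.1) stays exact on cochains with bounded poles.

Take $m=n-1$ and tensor with $N\otimes1_2$. The $j$-th term of the resolution is
$$N\otimes(1_2\otimes S^jV)\otimes{\textstyle\bigwedge}^{n-1-j}E_{l+1}.$$
By Lemma 4.2, the new factor raises $s$ by one. By induction, the cohomology of this term vanishes below degree $(n-1-j)+(s+1)$. Adding the shift $j$ gives $n+s$. $\square$

We return to holomorphic fields.

**Theorem 4.4.** *For $q<n$,*
$$H^q(W_1;{\textstyle\bigwedge}^nQ)=0,\qquad H^q(L_0;1_2\otimes{\textstyle\bigwedge}^{n-1}Q)=0,\qquad H^q(L_0;{\textstyle\bigwedge}^nQ^1)=0.$$

*Proof.* The isomorphisms of Lemma 1.2 commute with permutations of the variables, so we may again work with polynomial fields. The first assertion is then Proposition 4.3 for $l=0$.

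For the other two take $l=1$. In the coordinate $z-z_1$ we have $\mathfrak g_1=A_1\otimes L_0$. As in (4.1), the module $A_1\otimes1_\nu\otimes\bigwedge^mQ^\lambda$ is resolved by the modules
$$(1_\nu\otimes S^jV^\lambda)\otimes{\textstyle\bigwedge}^{m-j}E_1,\qquad0\le j\le m,$$
and all its cochains have bounded poles. By Proposition 4.3 its cohomology vanishes for $q<m$. If $(\nu,\lambda)=(2,0)$, it vanishes for $q\le m$, by Lemma 4.2. This cohomology contains $H^q(L_0;1_\nu\otimes\bigwedge^mQ^\lambda)$ as a direct summand. Take $(\nu,\lambda,m)=(2,0,n-1)$ and $(0,1,n)$. $\square$

## References.

[A] V. I. Arnold, *The cohomology ring of the colored braid group*, Math. Notes 5 (1969), 138–140.

[BF] Y. Billig and V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016), 199–216.

[FF] B. L. Feigin and D. B. Fuchs, *Homology of the Lie algebra of vector fields on the line*, Funct. Anal. Appl. 14 (1980), 201–212.

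[FKK] B. Feigin, A. Kanel-Belov and A. Khoroshkin, *On Noetherianity of tensor modules and homology of subalgebras of vector fields*, arXiv:2211.08510.

[GFF] I. M. Gelfand, B. L. Feigin and D. B. Fuchs, *Cohomology of infinite-dimensional Lie algebras and Laplace operators*, Funct. Anal. Appl. 12 (1978), 243–247.

[Go] L. V. Goncharova, *The cohomologies of Lie algebras of formal vector fields on the line*, Funct. Anal. Appl. 7 (1973), 91–97 and 194–203.

[Ka] N. Kawazumi, *An application of the second Riemann continuation theorem to cohomology of the Lie algebra of vector fields on the complex line*, arXiv:math/0508390.

[Ka1] N. Kawazumi, *On the complex analytic Gel'fand-Fuks cohomology of open Riemann surfaces*, Ann. Inst. Fourier 43 (1993), 655–712.

[RF] V. S. Retakh and B. L. Feigin, *On the cohomology of certain Lie algebras and superalgebras of vector fields*, Russian Math. Surveys 37:2 (1982), 251–252.

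[W] F. V. Weinstein, *Filtering bases and cohomology of nilpotent subalgebras of Witt and $\widetilde{sl}_2$ Lie algebras*, arXiv:math/0604631.
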